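\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\newcommand{\cat}[1]{\mathcal{#1}}

\begin{document}

\title{A direct approach to the generating hypothesis for rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hovey, Lockridge, and Puninski proved that homology is faithful on the
perfect complexes over a ring exactly when the ring has weak dimension
at most one and its finitely presented modules are FP-injective.  We
give a short proof of this theorem.  The required null-homotopy is the
sum of two maps, one supplied by each condition, and is obtained in all
degrees at once.  We also include a brief proof that homology is fully
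faithful exactly for von Neumann regular rings, and we separate the two
properties by an explicit ring of sequences of $4\times 4$ matrices.
\end{abstract}

\maketitle

\section*{Introduction}

Freyd's generating hypothesis~\cite{freyd} is the statement that stable
homotopy groups detect all nonzero maps between finite spectra.
Lockridge~\cite{lockridge} studied the corresponding statement in the
derived category $\cat{D}(R)$ of a ring $R$.  There the role of finite
spectra is played by the \textbf{perfect complexes}, the bounded
complexes of finitely generated projective modules.  Call a map of
complexes a \textbf{ghost} if it is zero on homology.  The
\textbf{generating hypothesis} for $R$ says that every ghost between
perfect complexes is null-homotopic.  The \textbf{strong generating
hypothesis} says, in addition, that every map between the graded
homology modules of two perfect complexes comes from a chain map.

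Hovey, Lockridge, and Puninski~\cite{hlp} determined the rings for which
each statement is true.  The strong hypothesis singles out the von
Neumann regular rings.  The ordinary one is equivalent to two conditions
on modules: submodules of flat modules are flat, and finitely presented
modules are FP-injective.  They also showed that the two classes of
rings differ.

The second of these results is the one with a long proof.  That proof
first treats ghosts into a fixed complex, building a null-homotopy by
induction on the degree when the homology of the target is FP-injective
\cite[Theorem~2.5]{hlp}.  It also describes the modules that occur as
homology of perfect complexes~\cite[Proposition~2.3]{hlp}, and then uses
purity in both directions to pass between these modules and the two
conditions on $R$.  Short arguments have since been found in special
cases.  Bohmann and May~\cite{bohmann-may} derive the generating
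hypothesis from flatness of the homology of all perfect complexes, a
condition that forces $R$ to be von Neumann regular.  Bird~\cite{bird}
treats coherent rings, for which the two hypotheses coincide.

Our main purpose is to give a short proof for all rings.  The idea is to
work with the module $Q_{n}/B_{n}Q$ of chains modulo boundaries in the
target $Q$, in place of its homology.  This module is finitely
presented, so the FP-injectivity condition applies to it as it stands,
and deforms any ghost into a map whose values are boundaries.  Flatness
of the boundaries then disposes of that map.  For the converse, each
condition is read off from a single ghost between two-term complexes.
The fixed-target theorem, the induction, the description of homology
modules, and the purity arguments are not needed.

This proof occupies Section~\ref{sec-main}, which is independent of the
other sections.  Section~\ref{sec-strong} deals with the strong
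hypothesis, and Section~\ref{sec-example} gives an elementary example
distinguishing the two.  Apart from that example, the statements are
those of~\cite{hlp}.  The proofs use only textbook facts, which we state
as they are needed.

Modules are right modules, and differentials have degree $-1$.  For a
complex $P$, we write $Z_{n}P$ and $B_{n}P$ for the cycles and
boundaries in $P_{n}$, and we put
\[
C_{n}P=P_{n}/B_{n}P .
\]
If $P$ is perfect, then $C_{n}P$ is finitely presented, being the
cokernel of $P_{n+1}\to P_{n}$, and the group $[P,Q]$ of maps in
$\cat{D}(R)$ consists of the homotopy classes of chain maps.  A module
$M$ regarded as a complex in degree $n$ is written $\Sigma^{n}M$.

\section{The strong form of the hypothesis}\label{sec-strong}

We start with \cite[Theorem~1.3]{hlp}.

\begin{theorem}\label{thm-strong}
The strong generating hypothesis holds for $R$ exactly when $R$ is von
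Neumann regular.  For such a ring, homology gives an isomorphism
$[P,Q]\cong \Hom_{R}(H_{*}P,H_{*}Q)$ whenever $P$ is perfect, with no
restriction on $Q$.
\end{theorem}

Here $R$ is \textbf{von Neumann regular} if $x\in xRx$ for every
$x\in R$.  This is equivalent to the projectivity of every finitely
presented module \cite[Theorems~4.21 and~4.30]{lam}.  The endomorphism
$e$ below and the splitting used for the converse both come
from~\cite{hlp}.  An exact triangle replaces the calculation with
elements made there, together with the result on double annihilators
from~\cite{lockridge} on which it depends.

\begin{proof}
Assume the strong hypothesis.  Write a finitely presented module $F$ as
$H_{0}P$, where $P=(P_{1}\to P_{0})$ is a complex of finitely generated
free modules, and consider the exact triangle
\[
\Sigma^{0}P_{0}\to P\xrightarrow{\delta}\Sigma^{1}P_{1}
\to \Sigma^{1}P_{0}.
\]
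By fullness, some $e\colon P\to P$ is the identity on $H_{0}$ and zero
on $H_{1}$.  Then $\delta e$ is a ghost, hence zero, so $e$ factors
through $\Sigma^{0}P_{0}$.  Applying $H_{0}$ shows that $F$ is a retract
of $P_{0}$, so $F$ is projective.

Now let $R$ be von Neumann regular and $P$ perfect.  Each $C_{n}P$ is
projective, so the sequences
\[
0\to B_{n}P\to P_{n}\to C_{n}P\to 0,\qquad
0\to H_{n}P\to C_{n}P\to B_{n-1}P\to 0
\]
split: the first at once, and the second because the first makes every
$B_{n}P$ projective.  Thus $P$ is the direct sum of a contractible
complex and the complexes $\Sigma^{n}H_{n}P$, with each $H_{n}P$
projective.  Finally, for $M$ projective,
$[\Sigma^{n}M,Q]=H_{n}\Hom_{R}(M,Q)=\Hom_{R}(M,H_{n}Q)$.
\end{proof}

\section{Characterizing the generating hypothesis}\label{sec-main}

This section is devoted to \cite[Theorem~2.1]{hlp}.

\begin{theorem}\label{thm-main}
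The generating hypothesis holds for $R$ exactly when both of the
following are true.
\begin{enumerate}
\item[(a)] The weak global dimension of $R$ is at most $1$.
\item[(b)] Every finitely presented $R$-module is FP-injective.
\end{enumerate}
\end{theorem}

A module $M$ is \textbf{FP-injective} if $\Ext^{1}_{R}(F,M)=0$ for each
finitely presented $F$.  If $F$ is the cokernel of a map
$d\colon P_{1}\to P_{0}$ of finitely generated projectives, the
vanishing of this group means that every map $\im d\to M$ extends to
$P_{0}$.  Condition~(a) means that submodules of flat modules are flat,
and it holds as soon as all right ideals are flat
\cite[Lemma~4.66]{lam}.  We will use the equational criterion for
flatness in the following form \cite[Theorem~4.32]{lam}: a module $N$ is
flat if and only if every map to $N$ from a finitely presented module
factors through a finitely generated free module.

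\begin{lemma}\label{lem-null}
Let $R$ satisfy \textup{(a)}, and let $f\colon P\to Q$ be a map of
perfect complexes.  Suppose that, for every $n$, the composite
$P_{n}\xrightarrow{f}Q_{n}\to C_{n}Q$ factors through
$d\colon P_{n}\to P_{n-1}$.  Then $f$ is null-homotopic.
\end{lemma}

\begin{proof}
Lift the given maps $P_{n-1}\to C_{n}Q$ to maps
$s\colon P_{n-1}\to Q_{n}$.  The values of $f-sd$ are boundaries, and
hence so are those of the chain map
\[
g=f-sd-ds .
\]
Therefore $gd=dg=0$, and $g$ induces maps $C_{n}P\to B_{n}Q$.  The
source is finitely presented and the target is flat by~(a).  So each of
these maps factors through a free module, and thus lifts along the
surjection $d\colon Q_{n+1}\to B_{n}Q$.  The resulting composites
$t\colon P_{n}\to C_{n}P\to Q_{n+1}$ satisfy $dt=g$ and $td=0$.  Hence
\[
f=d(s+t)+(s+t)d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
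Assume (a) and (b), and let $f\colon P\to Q$ be a ghost between perfect
complexes.  The composite $P_{n}\to Q_{n}\to C_{n}Q$ kills $Z_{n}P$, so
it induces a map $B_{n-1}P\to C_{n}Q$.  As $C_{n}Q$ is finitely
presented, (b) extends this map to $P_{n-1}$.  By Lemma~\ref{lem-null},
$f$ is null-homotopic.

Conversely, assume the generating hypothesis.  Let $F$ be any finitely
presented module, and write it as the cokernel of a map
$d\colon P_{1}\to P_{0}$ of finitely generated free modules.  We use two
chain maps out of this complex, whose targets are the lower rows below.
\[
\begin{CD}
P_{1} @>d>> P_{0}\\
@V0VV @VVcV\\
P_{0} @>>c> R
\end{CD}
\qquad\qquad\qquad
\begin{CD}
0 @>>> P_{1} @>d>> P_{0}\\
@VVV @VVfV @VVV\\
Q_{2} @>>b> Q_{1} @>>> 0
\end{CD}
\]

For (a), let $\lambda\colon F\to I$ be a map to a right ideal, and let
$c$ be the composite $P_{0}\to F\xrightarrow{\lambda}I\subseteq R$.
Since $cd=0$, the left diagram is a chain map.  Its values are
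boundaries, so it is a ghost.  A null-homotopy is a map
$s\colon P_{0}\to P_{0}$ with $sd=0$ and $cs=c$.  Thus $s$ induces a map
$F\to P_{0}$ whose composite with $c\colon P_{0}\to I$ is $\lambda$.  By
the equational criterion, $I$ is flat.

For (b), let $Q_{2}\xrightarrow{b}Q_{1}\xrightarrow{\pi}M\to 0$ be a
finite free presentation, and let $\phi\colon\im d\to M$ be any map.
Choose $f\colon P_{1}\to Q_{1}$ with $\pi f=\phi d$.  Then
$f(\ker d)\subseteq\im b$, so the right diagram is a ghost.  A
null-homotopy gives $f=sd+bt$ for some $s\colon P_{0}\to Q_{1}$ and
$t\colon P_{1}\to Q_{2}$.  Hence $\phi d=\pi sd$, so $\pi s$ extends
$\phi$ to $P_{0}$, and $\Ext^{1}_{R}(F,M)=0$.
\end{proof}

The last paragraph is the two-term case of the first half of the proof
of \cite[Theorem~2.5]{hlp}.  The equations $sd=0$ and $cs=c$ are a form
of the matrix test for weak dimension in \cite[Lemma~3.7]{hlp}, which is
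used there only for the counterexample.

The proof shows slightly more than was stated.  The generating
hypothesis need only be checked on two-term complexes of finitely
generated free modules.  Moreover, boundedness was never used in
constructing $s+t$.  So under (a) and (b), every ghost chain map between
complexes of finitely generated projectives is null-homotopic, even when
the complexes are unbounded in both directions.

\section{An explicit counterexample}\label{sec-example}

It remains to see that Theorems~\ref{thm-strong} and~\ref{thm-main}
describe different classes of rings, which is \cite[Theorem~3.5]{hlp}.
Let $k$ be any field, let $E=M_{4}(k)$, and let $A\subseteq E$ be the
subalgebra of matrices
\[
\begin{pmatrix}
x&y&0&0\\
0&z&0&0\\
0&0&x&0\\
0&0&0&z
\end{pmatrix}.
\]

\begin{theorem}\label{thm-example}
Let $S$ be the ring of eventually constant sequences in $E$ whose
eventual value lies in $A$.  Then the generating hypothesis holds for
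$S$, although $S$ is not von Neumann regular.
\end{theorem}

The algebra $A$ is a copy of the upper triangular $2\times 2$ matrices,
so it is hereditary.  An $A$-module amounts to a linear map between two
vector spaces.  Hence every finitely generated one is a finite direct
sum of copies of $k\xrightarrow{1}k$, $k\to 0$, and $0\to k$.  The
embedding in $E$ is chosen so that the $E$-module $W=k^{4}$ of row
vectors restricts to the direct sum of these three.

The example in~\cite{hlp} starts from the same algebra, but relies on
the theory of indiscrete rings of Prest, Rothmaler, and
Ziegler~\cite{prz}.  The idea of exploiting finite representation type
is taken from that construction, and eventually constant sequences of
matrices are a familiar source of examples in the study of regular
rings.  Unlike the ring in~\cite{hlp}, ours is not simple, but it can be
handled directly by Lemma~\ref{lem-null}.

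\begin{lemma}\label{lem-detect}
Let $g\colon P\to Q$ be a map of perfect complexes over $A$.  If
$g\otimes_{A}E$ is null-homotopic, then so is $g$.
\end{lemma}

\begin{proof}
The map $\Hom_{A}(g,W)\cong\Hom_{E}(g\otimes_{A}E,W)$ is zero on
cohomology.  The module $C_{n}Q$ is a summand of a finite direct sum of
copies of $W$, so $\Hom_{A}(g,C_{n}Q)$ is zero on cohomology too.  The
projection $Q_{n}\to C_{n}Q$ is a cocycle, and therefore its composite
with $g$ is a coboundary; that is, it factors through
$d\colon P_{n}\to P_{n-1}$.  Since $A$ is hereditary,
Lemma~\ref{lem-null} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
Taking the eventual value maps $S$ onto $A$, and the matrix unit
$e_{12}\in A$ has $e_{12}Ae_{12}=0$.  So neither $A$ nor $S$ is von
Neumann regular.

The ring $S$ is the increasing union of the subrings
$S_{m}\cong E^{m}\times A$ of sequences that are constant from position
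$m+1$ on.  Let $f$ be a ghost between perfect complexes over $S$.  The
two complexes and the map are specified by finitely many matrices, with
the projective modules given by idempotents.  Hence
$f\cong f'\otimes_{S_{m}}S$ for some $m$ and some map $f'$ of perfect
complexes over $S_{m}$.  Write $f'=(f_{1},\dotsc,f_{m},g)$, with the
$f_{i}$ defined over $E$ and $g$ over $A$.

Each coordinate is a direct factor of the ring $S$, so each coordinate
of $f$ is a ghost over $E$.  As $E$ is semisimple, these ghosts are
null-homotopic.  The first $m+1$ of them are $f_{1},\dotsc,f_{m}$ and
$g\otimes_{A}E$.  By Lemma~\ref{lem-detect}, $g$ is null-homotopic as
well.  Therefore $f'$ is null-homotopic, and so is $f$.
\end{proof}

\end{document}
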